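\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{A short proof of the adaptive sensing lower bounds\\ for sparse signal detection and support estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short common proof of the two main theorems of Castro (\textit{Bernoulli} \textbf{20} (2014) 2217--2246). They say how strong a sparse signal must be for adaptive sensing to detect it or to estimate its support. Each theorem is reduced to a single test between two randomly drawn supports, and the error of that test is bounded by one application of Jensen's inequality. The argument needs no symmetrization of the estimator and no optimization over sensing strategies, and it slightly improves both bounds. It also applies to adaptive compressed sensing.
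\end{abstract}

\section{Introduction}

This paper concerns the limits of adaptive sensing in the model of Haupt, Castro and Nowak \cite{HCN}. The entries of an $n$-dimensional vector are measured in Gaussian noise, and the location and precision of each measurement may depend on the earlier outcomes. The total precision is at most $m$. Suppose that $s\ll n$ entries equal $\mu$ and the others vanish. Castro \cite{C} proved that detection requires $\mu^2$ to be at least of order $n/(sm)$, and that support estimation requires $\mu^2$ to be at least about $(2n/m)\log s$. Related lower bounds are due to Arias-Castro \cite{A} and Arias-Castro, Cand\`es and Davenport \cite{ACD} for linear measurements, Malloy and Nowak \cite{MN} for entry-wise procedures, and T\'anczos and Castro \cite{TC} for structured supports.

We reprove both main results of \cite{C}, Theorems 3.1 and 4.1, under the same numbers. The original proofs are the simplest earlier ones we know that give the stated constants. For detection they solve a max--min problem over allocations of the budget. For estimation they symmetrize the procedure by a random permutation, analyze $n$ separate tests, and combine the $n$ resulting inequalities. Both quote an inequality between total variation and Kullback--Leibler divergence.

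Here these steps are replaced by one lemma, proved in a few lines, about a test that is told the two candidate supports \emph{after} sensing has ended. For estimation, we draw a support at random, flip a random entry, and ask whether the estimator gets that entry right. Whichever of the two supports generated the data, the flipped entry is uniform over many positions, so it is unlikely to be one of the estimator's few mistakes. This gives the term $\log s$. The origins of the ingredients are discussed after each proof.

\section{Problem setting}

Let $[n]=\{1,\ldots,n\}$ and $\mu>0$. As in \cite{C}, the signal is $x=\mu\one_S$ for an unknown $S\subseteq[n]$, so $\mu$ is the quantity called $x_{\min}$ there. Lower bounds for these signals hold for any class that contains them. We observe
\begin{equation}\label{model}
Y_k=x_{A_k}+\Gamma_k^{-1}W_k,\qquad k=1,2,\ldots,
\end{equation}
where the $W_k$ are independent standard normal variables. The entry $A_k\in[n]$ and the precision $\Gamma_k^2$ are functions of the earlier observations and of an independent random seed. The value $\Gamma_k=0$ means that no measurement is made. Write $D$ for all the data, seed included, and $\P_S$, $\E_S$ for probability and expectation when the support is $S$. We assume that
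\begin{equation}\label{budget}
\E_S\sum_k\Gamma_k^2\le m\qquad\text{for all } S.
\end{equation}
This is implied by the constraint $\sum_k\Gamma_k^2\le m$ of \cite{C}.

Fix two supports $S,T$ and put $\delta_k=\mu\Gamma_k(\one\{A_k\in T\}-\one\{A_k\in S\})$. The sensing rule is the same for both supports and cancels from the likelihood ratio. Under $\P_S$, the log-likelihood ratio of $T$ to $S$ is therefore
\[
L=\sum_k\frac{W_k^2-(W_k-\delta_k)^2}{2}=\sum_k\Bigl(\delta_kW_k-\frac{\delta_k^2}{2}\Bigr).
\]
We use two standard properties of $L$. With $\sd$ denoting symmetric difference,
\begin{gather}
\E_S L=-\frac12\,\E_S\sum_k\delta_k^2=-\frac{\mu^2}{2}\,\E_S\sum_k\Gamma_k^2\,\one\{A_k\in S\sd T\},\label{mean}\\
\E_S\bigl[e^L\one_B\bigr]\le\P_T(B)\qquad\text{for every event }B.\label{change}
\end{gather}
If the number of measurements is bounded, \eqref{mean} holds because $W_k$ is centered and independent of $\delta_k$, and \eqref{change} holds with equality by the definition of a likelihood ratio. The routine passage to infinitely many measurements is in the Appendix.

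Throughout, $c=e^{-1/e}=0.692\ldots$ and $0<\varepsilon<1$.

\section{Signal detection}

Let $\C$ be a non-empty class of subsets of $[n]$, each of size $s\ge1$, and let $\Xi$ be their union. The class is \emph{symmetric} if each $i\in\Xi$ lies in a fraction $s/|\Xi|$ of its members. A test $\hat\Phi=\hat\Phi(D)\in\{0,1\}$ of $S=\varnothing$ against $S\in\C$ has risk
\[
R(\hat\Phi)=\P_\varnothing(\hat\Phi=1)+\max_{S\in\C}\P_S(\hat\Phi=0).
\]

\subsection{Main results -- Detection}

\begin{theorem}\label{det}
Let $\C$ be symmetric. If some sensing strategy and test achieve $R(\hat\Phi)\le\varepsilon$, then
\[
\mu^2\ge\frac{2|\Xi|}{sm}\log\frac{c}{\varepsilon}.
\]
\end{theorem}

Theorem 3.1 of \cite{C} is this statement with the smaller constant $1/2$ in place of $c$. The proof rests on the following lemma, which will also settle the estimation problem.

\begin{lemma}\label{key}
Let $(S,T)$ be a random pair of subsets of $[n]$ such that $\Pr(i\in S\sd T\mid S)\le\rho$ for every $i\in[n]$. Given the pair, draw $D$ from $\P_S$, and call the joint law of $(S,T,D)$ so obtained $\bP$. Define $\bQ$ in the same way, with $D$ drawn from $\P_T$. Then every event $B$ determined by $(S,T,D)$ satisfies
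\[
\bP(B)+\bQ(B^c)\ge c\,e^{-\rho m\mu^2/2}.
\]
\end{lemma}

\begin{proof}
Write $\bE$ for expectation under $\bP$. Under this law $T$ and $D$ are independent given $S$, so $\bP(A_k\in S\sd T\mid S,D)\le\rho$. Averaging \eqref{mean} over the pair and using \eqref{budget} gives
\begin{equation}\label{info}
\bE L\ge-\rho m\mu^2/2.
\end{equation}
Averaging \eqref{change} gives $\bE[e^L\one_{B^c}]\le\bQ(B^c)$ and $\bE e^L\le1$. Since $e^{t-1}\ge\max(t,0)$, we have $\min(0,t)\ge t-e^{t-1}$ for all real $t$. Hence, by Jensen's inequality,
\begin{equation}\label{jensen}
\bP(B)+\bQ(B^c)\ \ge\ \bE\min(1,e^L)\ \ge\ \bE\exp\bigl(L-e^{L-1}\bigr)\ \ge\ \exp(\bE L-1/e).
\end{equation}
Now insert \eqref{info}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Take $S=\varnothing$, $T$ uniform on $\C$, and $B=\{\hat\Phi=1\}$. By symmetry the lemma applies with $\rho=s/|\Xi|$, so
\[
\varepsilon\ge\bP(B)+\bQ(B^c)\ge c\exp\Bigl(-\frac{sm\mu^2}{2|\Xi|}\Bigr).\qedhere
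\]
\end{proof}

The proof uses only the average of the type II errors over $\C$. It therefore also gives Proposition 3.1 of \cite{C}, which treats other definitions of the risk.

The ingredients of Lemma \ref{key} are known. Identity \eqref{mean} is also the starting point of \cite{C}, which follows Chernoff \cite{Ch}. Averaging over a random alternative appears in Arias-Castro \cite{A} and in the appendix of \cite{C}. The inequality between the two ends of \eqref{jensen} is that of Bretagnolle and Huber \cite{BH}, with the improved constant of Gerchinovitz, M\'enard and Stoltz \cite{GMS}. The feature we exploit next is that $B$ may depend on the pair $(S,T)$, although the sensing strategy may not.

\section{Signal estimation}

We now consider estimators $\hat S=\hat S(D)\subseteq[n]$, judged by the expected number of misclassified entries. Let $1\le s\le n-1$, and let $\C'$ be the class of all subsets of $[n]$ of size $s-1$, $s$ or $s+1$. Put $r=\min(s,n-s)$.

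\subsection{Main results -- Estimation}

\begin{theorem}\label{est}
If some sensing strategy and estimator achieve $\max_{S\in\C'}\E_S|\hat S\sd S|\le\varepsilon$, then
\[
\mu^2\ge\frac{2n}{m}\Bigl(\log s+\log\frac{n-s}{n}+\log\frac{c}{\varepsilon}\Bigr).
\]
\end{theorem}

This implies Theorem 4.1 of \cite{C}, which has $(n-s)/(n+1)$ in place of $(n-s)/n$ and $1/2$ in place of $c$.

\begin{proof}
Draw $S$ uniformly among the sets of size $s$, draw $I$ independently and uniformly from $[n]$, and let $T=S\sd\{I\}$. Both sets lie in $\C'$, and Lemma \ref{key} applies with $\rho=1/n$. At entry $I$ the estimator disagrees with exactly one of the two sets, so we may take
\[
B=\{I\in\hat S\sd S\},\qquad B^c=\{I\in\hat S\sd T\}.
\]

Under $\bP$, given $(S,D)$, the entry $I$ is uniform on $[n]$. Hence $\bP(B)=\bE|\hat S\sd S|/n\le\varepsilon/n$.

Under $\bQ$, the data are independent of $I$ given $T$. All pairs $(S,I)$ are equally likely and $S=T\sd\{I\}$. So, given $(T,D)$, the entry $I$ is uniform on $\{i:|T\sd\{i\}|=s\}$. This set is $T$ if $|T|=s+1$ and $[n]\setminus T$ if $|T|=s-1$, and in both cases it has more than $r$ elements. Hence $\bQ(B^c\mid T,D)\le|\hat S\sd T|/r$, and $\bQ(B^c)\le\varepsilon/r$.

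The lemma now gives
\[
c\,e^{-m\mu^2/(2n)}\le\frac{\varepsilon}{n}+\frac{\varepsilon}{r}\le\frac{\varepsilon}{s}+\frac{\varepsilon}{n-s}=\frac{\varepsilon n}{s(n-s)},
\]
and the theorem follows on taking logarithms.
\end{proof}

Comparing supports that differ in one entry is the idea of Assouad \cite{As}. It is used in \cite{ACD}, and the particular neighbours $S\sd\{i\}$ are those of \cite{C}. Hiding a two-point problem at a random coordinate is also a familiar device in bandit lower bounds; see Chen, Chen, Zhang and Zhou \cite{CCZZ}. What we add is the observation that one random flip, viewed from $S$ and then from $T$, yields the whole theorem. The conditional uniformity of $I$ does the work of symmetrization, and one test does the work of $n$.

\subsection{Two variants of the estimation lower bound}

Two questions are left aside in \cite{C}: the risk $\P_S(\hat S\neq S)$, and the class of sets of size exactly $s$. The same argument gives bounds for both. They are not needed for the theorems above and are proved in the Appendix.

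\begin{prop}\label{variants}
Let $1\le s\le n/2$.
\begin{enumerate}
\item[(i)] If $\max_{S\in\C'}\P_S(\hat S\ne S)\le\varepsilon$, then
$\displaystyle\mu^2\ge\frac{2n}{m}\Bigl((1-\varepsilon)\log\frac{s}{\varepsilon}-1\Bigr)$.
\item[(ii)] If $\max_{|S|=s}\E_S|\hat S\sd S|\le\varepsilon$, then
$\displaystyle\mu^2\ge\frac{2n}{m}\Bigl(\Bigl(1-\frac{2s}{n}\Bigr)\log\frac{s}{\varepsilon}-1\Bigr)$.
\end{enumerate}
\end{prop}

Part (ii) uses \eqref{budget} for supports of size $s-1$, which is automatic under the budget constraint of \cite{C}. Bounds like (i) were proved by Malloy and Nowak \cite{MN} for entry-wise procedures. Up to constant factors, they are also known for arbitrary procedures that select the best $s$ arms of a bandit; see Simchowitz, Jamieson and Recht \cite{SJR} and the references there.

\subsection{Relation to compressed sensing}

Replace \eqref{model} by $Y_k=\langle a_k,x\rangle+W_k$, with vectors $a_k\in\mathbb{R}^n$ chosen adaptively, and replace \eqref{budget} by $\E_S\sum_k\|a_k\|_2^2\le m$. The next statement implies Proposition 4.2 of \cite{C}.

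\begin{prop}
Theorem \ref{est} also holds in this model.
\end{prop}

\begin{proof}
For $T=S\sd\{I\}$ the log-likelihood ratio has the same form as before, with $\delta_k=\mu\langle a_k,\one_T-\one_S\rangle=\pm\mu a_{kI}$. Thus $\bE[\delta_k^2\mid S,D]=\mu^2\|a_k\|_2^2/n$, and the first equality in \eqref{mean} gives \eqref{info} with $\rho=1/n$. The rest of the proof is unchanged.
\end{proof}

\section{Conclusion}

Both lower bounds of \cite{C} come from a test between two random supports. The exponent is governed by the probability that a given entry separates them, which is $s/|\Xi|$ for detection and $1/n$ for estimation. The term $\log s$ counts the entries of a support that could have been added last. Since the sensing model enters only through \eqref{info}, the argument carries over to any model in which that mean can be bounded.

\appendix
\section*{Appendix}

\begin{proof}[Proof of \eqref{mean} and \eqref{change} for infinitely many measurements]
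Let $\F_t$ be generated by the seed and the first $t$ measurements, and let $L_t$ be the $t$th partial sum of $L$. Then $e^{L_t}$ is the density of $\P_T$ with respect to $\P_S$ on $\F_t$. Since $\E_S\sum_k\delta_k^2\le m\mu^2$, the martingale $\sum_{k\le t}\delta_kW_k$ is bounded in mean square. It therefore converges almost surely and in mean square, and its limit is centered. This shows that $L$ is well defined and integrable, and proves \eqref{mean}.

For $B\in\bigcup_t\F_t$, Fatou's lemma gives $\E_S[e^L\one_B]\le\liminf_t\E_S[e^{L_t}\one_B]=\P_T(B)$. The events satisfying \eqref{change} form a monotone class containing this algebra, so they include all events.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variants}]
In the setting of Lemma \ref{key}, suppose that $\bQ(B^c)\le\beta$ with $0<\beta<1$. Apply $t\le e^t-1$ to $t=L+\one_{B^c}\log(1/\beta)$ and take expectations. By \eqref{change} the right-hand side has mean at most $\bQ(B)+\bQ(B^c)/\beta-1\le1$. With \eqref{info} this gives a standard Fano-type bound,
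\begin{equation}\label{fano}
\bP(B^c)\log\frac1\beta\le1+\frac{\rho m\mu^2}{2}.\tag{A.1}
\end{equation}

(i) Use the pair from the proof of Theorem \ref{est}, with $B=\{\hat S\ne S\}$. Then $\bP(B^c)\ge1-\varepsilon$. Given $(T,D)$, the event $B^c=\{\hat S\sd T=\{I\}\}$ holds for at most one value of $I$, and for none if $\hat S=T$. Under $\bQ$ there are more than $s$ equally likely values, so $\bQ(B^c)\le\varepsilon/s$. Apply \eqref{fano} with $\rho=1/n$ and $\beta=\varepsilon/s$.

(ii) Draw $S$ uniformly among the sets of size $s-1$, draw $I$ uniformly from $[n]\setminus S$, and let $T=S\cup\{I\}$. We may take $\rho=1/(n-s+1)$. Let $\tilde S$ consist of the $s$ smallest elements of $\hat S$, or of all of them if $|\hat S|\le s$. As $|T|=s$, at most $|\hat S\setminus T|$ elements are discarded, so $|T\setminus\tilde S|\le|\hat S\sd T|$.

Take $B=\{I\in\tilde S\}$. Under $\bP$, given $(S,D)$, the entry $I$ is uniform on $[n]\setminus S$, so $\bP(B)\le s\rho$. Under $\bQ$, given $(T,D)$, it is uniform on $T$, so $\bQ(B^c)\le\varepsilon/s$. Dividing \eqref{fano} by $\rho$ yields
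\[
\frac{m\mu^2}{2}\ge(n-2s+1)\log\frac{s}{\varepsilon}-(n-s+1)\ge(n-2s)\log\frac{s}{\varepsilon}-n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Arias-Castro, E. (2012). Detecting a vector based on linear measurements. \textit{Electron. J. Stat.} \textbf{6} 547--558. arXiv:1112.6235.

\bibitem{ACD} Arias-Castro, E., Cand\`es, E.J. and Davenport, M.A. (2013). On the fundamental limits of adaptive sensing. \textit{IEEE Trans. Inform. Theory} \textbf{59} 472--481. arXiv:1111.4646.

\bibitem{As} Assouad, P. (1983). Deux remarques sur l'estimation. \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} 1021--1024.

\bibitem{BH} Bretagnolle, J. and Huber, C. (1979). Estimation des densit\'es: risque minimax. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{47} 119--137.

\bibitem{C} Castro, R.M. (2014). Adaptive sensing performance lower bounds for sparse signal detection and support estimation. \textit{Bernoulli} \textbf{20} 2217--2246. arXiv:1206.0648.

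\bibitem{CCZZ} Chen, J., Chen, X., Zhang, Q. and Zhou, Y. (2017). Adaptive multiple-arm identification. In \textit{Proc. 34th International Conference on Machine Learning}. arXiv:1706.01026.

\bibitem{Ch} Chernoff, H. (1959). Sequential design of experiments. \textit{Ann. Math. Statist.} \textbf{30} 755--770.

\bibitem{GMS} Gerchinovitz, S., M\'enard, P. and Stoltz, G. (2020). Fano's inequality for random variables. \textit{Statist. Sci.} \textbf{35} 178--201. arXiv:1702.05985.

\bibitem{HCN} Haupt, J., Castro, R.M. and Nowak, R. (2011). Distilled sensing: Adaptive sampling for sparse detection and estimation. \textit{IEEE Trans. Inform. Theory} \textbf{57} 6222--6235.

\bibitem{MN} Malloy, M.L. and Nowak, R.D. (2014). Sequential testing for sparse recovery. \textit{IEEE Trans. Inform. Theory} \textbf{60} 7862--7873. arXiv:1212.1801.

\bibitem{SJR} Simchowitz, M., Jamieson, K. and Recht, B. (2017). The Simulator: Understanding adaptive sampling in the moderate-confidence regime. In \textit{Proc. 30th Conference on Learning Theory}. arXiv:1702.05186.

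\bibitem{TC} T\'anczos, E. and Castro, R.M. (2015). Adaptive sensing for estimation of structured sparse signals. \textit{IEEE Trans. Inform. Theory} \textbf{61} 2060--2080. arXiv:1311.7118.

\end{thebibliography}

\end{document}
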